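\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\tr}{\operatorname{tr}}

\title{On Independent Spanning Trees in Expanders and Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zehavi and Itai conjectured that a $k$-connected graph has $k$ independent spanning trees at every root. We prove this asymptotically for all expanders whose connectivity is resilient. For every fixed $\eps>0$ and large $\Delta$, a graph with maximum degree at most $\Delta$ and edge expansion $\eps\Delta$ has at least $k-\eps\Delta$ independent spanning trees, provided that it stays $k$-connected when up to $\eps\Delta$ edges are deleted at each vertex. For dense graphs the expansion hypothesis is unnecessary. The graphs need not be pseudorandom, and their connectivity may be far below their minimum degree.

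As a consequence, every graph has at least $a(G)-o(\Delta)$ independent spanning trees, where $a(G)$ is its algebraic connectivity. In particular, $(n,d,\lambda)$-graphs with $d/\lambda\ge C(\eps)$ have $(1-\eps)d$ such trees. This solves a problem of Dragani\'c, Frankston, Krivelevich, Pokrovskiy and Yepremyan.
\end{abstract}

\section{Introduction}

Let $r$ be a vertex of a graph $G$. A family of spanning trees is a family of \emph{independent spanning trees} (ISTs) rooted at $r$ if, for each vertex $v$, no vertex other than $v$ and $r$ lies on the $v$--$r$ paths of two of the trees. As in~\cite{DFKPY}, a neighbour of $r$ may use its edge to $r$ in several trees. A message broadcast along $k$ ISTs reaches every surviving vertex even if $k-1$ vertices other than $r$ fail. The central problem is whether the vertex-connectivity $\kappa(G)$ is the only obstruction.

\begin{conj}[Zehavi and Itai~\cite{ZI}]\label{conj}
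For every graph $G$ and every root, there are $\kappa(G)$ ISTs.
\end{conj}

The conjecture holds for $\kappa(G)\le4$~\cite{IR,CM,ZI,CLY}. Packings of connected dominating sets give $\Omega(\kappa(G)/\log^2n)$ ISTs in any $n$-vertex graph~\cite{CGGHK}, and $(1-o(1))d/\log d$ in $d$-regular pseudorandom graphs~\cite{DK}. Hollom, Lichev, Mond, Portier and Wang~\cite{HLMPW} proved the conjecture asymptotically for random graphs of degree $\omega(\log n)$. Dragani\'c, Frankston, Krivelevich, Pokrovskiy and Yepremyan~\cite{DFKPY} proved it exactly for $G(n,p)$ with $C\log n/n\le p\le0.99$. They also proved it asymptotically for $(n,d,\lambda)$-graphs with $d/\lambda=\omega(\log d)$ and $d=o(n/\log^2n)$. (These are the $d$-regular $n$-vertex graphs whose nontrivial eigenvalues have absolute value at most $\lambda$.) They asked whether a constant ratio $d/\lambda$ suffices, and what can be proved for graphs of linear connectivity.

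In these random and pseudorandom graphs the connectivity is essentially the minimum degree. In a general graph, the paths from a vertex to the root may have to fill several successive vertex cuts almost completely, and different vertices may need to cross these cuts in different ways. Our main theorem allows this.

\begin{defn}
Let $\kappa_D(G)$ be the minimum of $\kappa(G-F)$ over all edge sets $F$ of maximum degree at most $D$. A graph on $n\ge2$ vertices is a \emph{$(\Delta,\eps)$-expander} if its maximum degree is at most $\Delta$, and at least $\eps\Delta|A|$ edges leave every set $A$ of at most $n/2$ vertices.
\end{defn}

Thus $\kappa_D$ is the locally resilient version of connectivity, in the sense of Sudakov and Vu~\cite{SV}.

\begin{thm}\label{thm:main}
For every $\eps>0$ there is $\Delta_0$ such that every $(\Delta,\eps)$-expander $G$ with $\Delta\ge\Delta_0$ has at least $\kappa_{\eps\Delta}(G)-\eps\Delta$ ISTs at every root.
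\end{thm}

The expansion constant may be arbitrarily small, and $n$ may be arbitrarily large compared with $\Delta$. Our first consequence concerns dense graphs and has no expansion hypothesis.

\begin{thm}\label{thm:dense}
For every $\eps>0$ and all large $n$, every $n$-vertex graph $G$ has at least $\kappa_{\eps n}(G)-\eps n$ ISTs at every root.
\end{thm}

So Conjecture~\ref{conj} holds asymptotically for graphs of linear connectivity, except possibly for those which lose a linear amount of connectivity on deleting a subgraph of maximum degree $o(n)$. We do not settle this exceptional case. The graphs covered include the large blow-ups of every fixed graph.

Our second consequence has no resilience hypothesis. Let $a(G)$ be the second smallest Laplacian eigenvalue of $G$. Fiedler~\cite{F} proved that $\kappa(G)\ge a(G)$ unless $G$ is complete. Asymptotically, all the connectivity certified by his bound is realised by ISTs.

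\begin{thm}\label{thm:spectral}
For every $\eps>0$ and all large $\Delta$, every graph $G$ of maximum degree $\Delta$ has at least $a(G)-\eps\Delta$ ISTs at every root.
\end{thm}

The coefficient of $a(G)$ is best possible, as $K_{\Delta,\Delta}$ shows. A $d$-regular graph has $a(G)=d-\lambda_2$, so the first question of~\cite{DFKPY} has a positive answer, with no restriction on $d$.

\begin{cor}\label{cor}
For every $\eps>0$ there is $C$ such that every $(n,d,\lambda)$-graph with $d/\lambda\ge C$ has at least $(1-\eps)d$ ISTs at every root.
\end{cor}

We take from~\cite{DFKPY,HLMPW} the plan of building partial trees and then attaching each remaining vertex by a matching argument. In those papers the partial trees meet only at the root. Ours overlap, which allows different vertices to use the same cut differently, and each vertex is attached through a matching in a hypergraph of paths.

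\section{Preliminaries}

\subsection{Notation}

Throughout Sections 2--4, $G=(V,E)$ is an $n$-vertex $(\Delta,\eps)$-expander with root $r$. We may assume that $\eps<1/10$ and $k:=\kappa_{\eps\Delta}(G)\ge\eps\Delta$. Put
\[
t=\lceil(1-\eps)k\rceil,\qquad \eta=\eps/100,\qquad h=\lceil\log^2\Delta\rceil,\qquad \Gamma=e^{h^2}.
\]
We shall find $t$ ISTs, indexed by \emph{colours} in $[t]$. Asymptotic notation refers to $\Delta\to\infty$, with constants depending only on $\eps$, and $\Ot(f)$ means $O(h^{O(1)}f)$. A probability is \emph{tiny} if it is at most $e^{-h^3}$. We write $d(x,Y)$ for the number of neighbours of $x$ in $Y$, and $g(Y)=\sum_{y\in Y}g(y)$ for a function $g$.

A \emph{walk} is a sequence of vertices in which consecutive terms are equal or adjacent. A step between different vertices is a \emph{move}. A walk is \emph{simple} if no move enters a previously visited vertex, so that it traces a path. Only $\Gamma^{o(1)}$ walks of length $O(h)$ contain a given vertex.

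Let $P(x,y)=1/(2\Delta)$ for $xy\in E$, let $P(x,x)=1-\deg(x)/(2\Delta)$, and let the other entries be zero. The \emph{weight} $P(W)$ of a walk is the product of the entries for its steps. The matrix $P$ is symmetric and stochastic, with $P(x,x)\le1-\eps/2$. By Cheeger's inequality (see~\cite{LP}), its nontrivial eigenvalues lie in $[0,1-\gamma]$, where $\gamma=\eps^2/8$. Hence
\begin{equation}\label{eq:mix}
\sum_{x\in X}P^j(x,Y)\le |X||Y|/n+\Delta^{-2}\sqrt{|X||Y|}\qquad(j\ge h).
\end{equation}

A step from $x$ is a move into $Y$ with probability $d(x,Y)/(2\Delta)$. Suppose that $Y$ is determined by the past of the walk and that every vertex has $\Ot(1)$ neighbours in $Y$. Then we call a move into $Y$ \emph{costly}. For walks of length $O(h)$ from a given vertex, each costly move that we require contributes a factor $\Ot(1/\Delta)$ to our bound on the total weight.

\subsection{Sampling without conflicts}

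We use the following form of Chernoff's bound. If $X$ is a sum of independent variables in $[0,b]$ and $\mathbb EX\le\mu$, then $\Pr(|X-\mathbb EX|\ge\delta\mu)\le2e^{-\delta^2\mu/(3b)}$ for $0<\delta\le1$.

\begin{lem}\label{lem:sample}
Let $I$ contain each element $e$ of a finite set independently with probability $p(e)\le1/2$, and let certain pairs of elements be called conflicts. Let $\mathcal E$ be a family of increasing or decreasing events. Each $E\in\mathcal E$ has an integer size $s(E)\ge1$ and is determined by a support of at most $\Gamma s(E)$ elements. Suppose that, for every $s$, each element lies in the supports of at most $\Gamma^s$ events of size $s$.

Put $c(E)=0$ for increasing $E$. For decreasing $E$, let $c(E)$ be the sum of $p(e)p(e')$ over the conflicts $\{e,e'\}$ meeting its support. If $\Pr(E)\le\Gamma^{-4s(E)}e^{-4c(E)}$ for all $E$, then some outcome $I$ contains no conflict and avoids all events in $\mathcal E$.
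\end{lem}

\begin{proof}
Regard each conflict as an increasing event. Join two events if one is increasing, the other is decreasing, and their supports meet. Avoiding any family of non-neighbours of an event does not increase its probability, as we see by conditioning outside its support and applying Harris's inequality. By the lopsided local lemma~\cite{ES}, it suffices to find $x_E\in[0,1)$ with $\Pr(E)\le x_E\prod_{E'\sim E}(1-x_{E'})$.

Take $x_E=\Gamma^{-3s(E)}$ on $\mathcal E$, and $2p(e)p(e')$ for a conflict. The values $x_E$ of the events of $\mathcal E$ supported on a given element sum to at most $2\Gamma^{-2}$. So the product is at least $1/2$ for a conflict, and at least $\exp(-4s(E)/\Gamma-4c(E))$ for $E\in\mathcal E$.
\end{proof}

Events have size $1$ unless we say otherwise. For these it is enough that $\Pr(E)$ is tiny and $c(E)\le1$.

\subsection{Rainbow matchings}

For edges of bounded size, results like the next lemma come from the R\"odl nibble; see~\cite{K,GRWW,DP}. We need edges of growing size, and bound the total load on an edge instead. Reweighting by inverse survival probabilities, as we do here, also appears in the covering theorem of~\cite{FGKMT}.

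\begin{lem}\label{lem:match}
For all $\beta\in(0,1)$ and $C\ge1$ there is $c>0$ with the following property. Consider a multihypergraph with coloured edges of size at most $\ell$, with at most $N\ge2$ vertices and colours in total, and with edge weights $w\ge0$. Let $w(u)=\sum_{e\ni u}w(e)$. Suppose that
\begin{enumerate}[label=(\roman*),nosep]
\item each colour has total weight $1$;
\item $w(u)\le1-\beta$ for each vertex, and $\sum_{u\in e}w(u)\le C$ for each edge;
\item the edges through two given vertices, and the edges of a given colour through a given vertex, have total weight at most $\theta$, where $\theta\le c/(\ell^3\log N)$.
\end{enumerate}
Then there are pairwise disjoint edges, one of each colour.
\end{lem}

\begin{proof}
In this proof, implicit constants depend on $\beta$ and $C$. Let $E_1,E_2,\dots$ be the colour classes. Put $M_0(u)=1$, and write $M_i(A)=\prod_{u\in A}M_i(u)$. At step $i$, choose $e_i\in E_i$ with probability proportional to $w(e)M_{i-1}(e)$. Let $q_i(u)$ be the conditional probability that $u\in e_i$, and set
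\[
M_i(u)=M_{i-1}(u)\,\frac{\mathbf 1[u\notin e_i]}{1-q_i(u)}.
\]
The chosen edges are disjoint. For each colour $j$ and vertex $u$, we track
\[
Z_j(i)=\sum_{e\in E_j}w(e)M_{\min(i,j-1)}(e),\qquad
Z_u(i)=\sum_j\ \sum_{u\in e\in E_j}w(e)M_{\min(i,j-1)}(e\setminus\{u\}).
\]
These start at $1$ and $w(u)$, respectively. Stop as soon as one of them differs from its initial value by more than $\delta=\beta/(8\ell)$. It suffices to show that with positive probability we never stop.

Suppose that we have not stopped by time $i$, and that $u$ is unused. Telescoping gives
\[
1-\frac1{M_i(u)}=\sum_{j\le i}\frac{q_j(u)}{M_{j-1}(u)}\le\frac{Z_u(i)}{1-\delta}\le w(u)+3\delta\le1-\frac\beta2.
\]
Thus $M_i(u)\le\exp(2(w(u)+3\delta)/\beta)$. It follows that $M_i(A)\le K:=e^{2(C+1)/\beta}$ for every subset $A$ of an edge. At the next step, each edge $e$ is therefore chosen with probability at most $2Kw(e)$.

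Fix a subset $A$ of an edge. Put $H_i=\sum_{u\in A}q_i(u)$, and let $H_i'$ be the conditional expectation of $\binom{|A\cap e_i|}2$. Over the steps performed, (ii) and (iii) give
\[
H_i\le2K\ell\theta\le\tfrac12,\qquad \sum_iH_i\le2KC,\qquad \sum_iH_i'\le K\ell^2\theta.
\]
Step $i$ multiplies $M(A)$ by $\xi=\mathbf 1[A\cap e_i=\emptyset]/\prod_{u\in A}(1-q_i(u))$. By the Bonferroni inequalities, conditionally on the past,
\[
\xi\le1+2H_i,\qquad \mathbb E|\xi-1|\le3H_i,\qquad |\mathbb E\xi-1|\le2(H_i^2+H_i').
\]
So each tracked variable has total drift $O(\ell^2\theta)\le\delta/2$, and its conditional expected absolute increments sum to $O(1)$. It increases by $O(\ell\theta)$ in one step. It decreases by at most $K\ell\theta$, by (iii) and the omission of the factor $M(u)$ from $Z_u$.

The martingale part of each variable thus has increments $O(\ell\theta)$ and total conditional variance $O(\ell\theta)$. By Freedman's inequality~\cite{Fr}, it ever deviates by $\delta/2$ with probability at most $2\exp(-\Omega(\delta^2/(\ell\theta)))$. This is less than $1/N$ for small $c$, and a union bound finishes the proof.
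\end{proof}

\section{From fractional routings to ISTs}\label{sec:frame}

In this section we reduce the theorem to a separate fractional problem for each vertex. When $n$ is large, short walks cannot reach $r$. We then let them end in connected sets which belong to a single colour.

\begin{defn}
A \emph{frame} consists of a set $T\subseteq V\setminus\{r\}$ and a set of \emph{stations}. Write $V'=V\setminus(T\cup\{r\})$. Each station $a$ has a colour, a \emph{target} $S_a$ and a \emph{return set} $B_a\subseteq V'$.

Each colour has one \emph{root station}, with $S_a=\{r\}$ and $B_a=\emptyset$. The other stations have pairwise disjoint connected \emph{trunks} $T_a$, with $S_a\subseteq T_a\subseteq T$. For these, $B_a$ is the interior of a \emph{return path} of length at most $3h$ from $T_a$ to $r$. We require the following.
\begin{enumerate}[label=(F\arabic*),nosep]
\item Return sets of different stations share at most one vertex, and none if their colours agree.
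\item Each colour has $\Ot(1)$ stations. Each vertex lies in $\Ot(1)$ return sets and has $\Ot(1)$ neighbours in each target.
\item If $v$ lies in no return set of colour $i$, then at most $h^4$ return sets of colour $i$ meet the union of the return sets containing $v$.
\end{enumerate}
A \emph{route} is a pair $e=(W,a)$, where $W$ is a walk of length at most $3h$ from $V'$ to $S_a$ which meets $T$ at most in its final vertex. It has the colour of $a$. Its \emph{body} is $\bd(e)=V(W)\cap V'$, and its \emph{trace} is $\tr(e)=\bd(e)\cup B_a$.
\end{defn}

\begin{prop}\label{prop}
Suppose that $G$ has a frame. Suppose also that for each $v\notin N(r)\cup\{r\}$ there are weights $w_v\ge0$ on the routes starting in $N(v)$, and a function $g_v:V'\to[0,1-\eps/2]$, such that
\begin{enumerate}[label=(R\arabic*),nosep]
\item the routes of each colour have total weight $1$;
\item for each $u\in V'$, the routes whose trace contains $u$ have total weight at most $g_v(u)$;
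\item the sum of $w_v(e)g_v(\tr(e))$ over the routes of each colour is $O(1)$;
\item $w_v(W,a)=\Ot(P(W))$, and the routes at each non-root station have total weight at most $h^{-20}$.
\end{enumerate}
Then $G$ has $t$ ISTs rooted at $r$.
\end{prop}

\begin{proof}
Choose a constant $A$ such that $p(W,a):=h^AP(W)\ge h^{30}w_v(W,a)$ for all $v$ and all routes. Every route makes a move, so $p\le1/2$. We shall sample one family of routes which serves all vertices.

The walks of a given length which are at $u$ at a given time have total $P$-weight $1$. Moves into a given target or a given vertex are costly, and there are $\Ot(\Delta)$ stations. Hence, for distinct $u,u'\in V'$ and a station $a$,
\begin{equation}\label{eq:pairs}
p\{e\text{ at }a:u\in\bd(e)\}=\Ot(1/\Delta),\qquad p\{e:u,u'\in\bd(e)\}=\Ot(1/\Delta).
\end{equation}
Likewise, the routes with $u$ in their body have total $p$-weight $\Ot(1)$. So do the routes of one colour which start in $N(v)$.

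\medskip\noindent\textbf{Bad routes and conflicts.}
Call $e=(W,a)$ \emph{bad} if $W$ is not simple, or contains $r$ without ending there. Also call it bad if its body meets a return set which has the colour of $e$ or contains two vertices of $\tr(e)$. The other routes are \emph{good}.

For a bad route at $a$ there are two possibilities. Its body may meet a return set which has the colour of $a$ or meets $B_a$; these sets contain $\Ot(1)$ vertices in total, so \eqref{eq:pairs} applies. Otherwise $W$ makes two costly moves. One enters $S_a$. The other enters $r$, a visited vertex, or a return set containing a visited vertex. Thus the bad routes of one colour starting in $N(v)$ have total $p$-weight $\Ot(1/\Delta)$.

Two distinct good routes \emph{conflict} if the body of one meets the trace of the other and, in addition, their colours agree or their traces share two vertices. If $e'$ conflicts with $e$, then $\bd(e')$ meets $\tr(e)$, since otherwise the return set of $e'$ would make $e$ bad. Moreover, either $\bd(e')$ contains two vertices of $\tr(e)$, or $e'$ is at one of the $\Ot(1)$ stations which have the colour of $e$ or whose return set meets $\tr(e)$. By \eqref{eq:pairs}, the routes conflicting with $e$ have total $p$-weight $\Ot(1/\Delta)$.

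\medskip\noindent\textbf{Sampling.}
Set $w_v(e)=0$ if $e$ is bad or $g_v(\tr(e))>C$. By (R3), for a large constant $C$ each colour loses weight at most $\eta$. Sample a set $I$ of good routes with probabilities $p$, and give $e\in I$ the weight $w_v'(e)=w_v(e)/p(e)\le h^{-30}$.

Let $U_v$ be the union of the return sets containing $v$ and the traces of the routes in $I$ whose body contains $v$. If $v\in T_a$, put $U_v=B_a$ instead. We want the following, for each $v\notin N(r)\cup\{r\}$ and each colour $i$.
\begin{enumerate}[label=(\alph*),nosep]
\item Colour $i$ has $w_v'$-weight at least $1-2\eta$.
\item The traces containing $u$ have $w_v'$-weight at most $g_v(u)+1/h$. The traces through two given vertices, and those of colour $i$ through one given vertex, have $w_v'$-weight at most $h^{-19}$.
\item If $v$ is in no return set of colour $i$, then at most $h^4$ routes in $I$ have $v$ in their body and have trace meeting a return set of colour $i$.
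\item At most $h^4$ routes in $I$ of colour $i$ start in $N(v)$ and have a body which avoids $v$ but meets $U_v$.
\end{enumerate}

Each requirement fails with tiny probability. For (a) and the first part of (b), apply Chernoff's bound. In the second part of (b), the mean is at most $h^{-20}+\Ot(1/\Delta)$, by \eqref{eq:pairs}, (F1), (F2) and (R4). In (c), the mean is $\Ot(1/\Delta)$. For (d), first expose the routes whose body contains $v$. Except with probability $e^{-h^4}$, we then have $|U_v|=\Ot(1)$. The routes counted in (d) are still unexposed, and their expected number is $\Ot(1/\Delta)$ by \eqref{eq:pairs}.

The failure of (a) is a decreasing event with $c(E)=o(1)$. All other failures are increasing. The events for $v$ involve only walks within distance $O(h)$ of $v$, so the support conditions of Lemma~\ref{lem:sample} hold. We obtain a conflict-free $I$ satisfying (a)--(d).

\medskip\noindent\textbf{Building the trees.}
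Let $F_i$ consist of $r$, spanning trees of the trunks of colour $i$, their return paths, and the paths traced by the walks of colour $i$ in $I$. The bodies and return sets of one colour are pairwise disjoint, so $F_i$ is a tree.

Suppose that $v\ne r$ lies in two of these trees. Then $v\in V'$. Each of its two paths to $r$ has its interior inside a trunk of its own colour together with a trace or return set containing $v$. These two traces or return sets share no second vertex, by (F1), goodness and the absence of conflicts. Thus the partial trees are independent.

We add every missing vertex as a leaf. Neighbours of $r$ are joined to $r$. For any other $v$, consider the colours $i$ with $v\notin F_i$, and discard their routes whose trace meets $U_v$. By (c), (d), (F1) and (F3), in each colour this removes at most $h^4$ individual routes, together with the routes at $O(h^5)$ stations with nonempty return sets. By (b), the lost weight is $o(1)$.

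Rescale each of these colours to weight $1$, which multiplies weights by at most $1/(1-3\eta)$. Lemma~\ref{lem:match} applies to the remaining traces with $\beta=\eps/4$, $\ell=6h$, $\theta=2h^{-19}$ and $N=\Gamma$. It gives one route in each missing colour, with traces which are pairwise disjoint and avoid $U_v$. In each such colour, join $v$ to the first vertex of the chosen route. All $t$ paths from $v$ are now internally disjoint. Adding leaves changes no other path, so we can do this for every $v$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\paragraph{Proof outline.} Resilience gives a flow from $v$ to $r$ which is spread over many edges. We keep only short pieces at the two ends of its paths, and continue them by random walks. Expansion makes the additional load small. If $n$ is close to $\Delta$, the two walks can meet each other. Otherwise they meet in a trunk.

\subsection{Spread flows}

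Fix $v\notin N(r)\cup\{r\}$. For a measure $\mu$ on walks and a vertex $u\neq r$, let $\mu[u]$ be the measure of the walks which visit $u$ after time $0$. Put $\mu[r]=0$.

\begin{lem}\label{lem:flow}
For each integer $L\ge2$ there are a measure $\mu$ on $v$--$r$ paths with at most $2L$ interior vertices, and measures $\mu^-,\mu^+$ on paths with between $1$ and $L$ edges, starting at $v$ in $G-r$ and at $r$ in $G-v$ respectively, such that:
\begin{enumerate}[label=(\roman*),nosep]
\item their masses are $1-\alpha$, $\alpha$ and $\alpha$, where $\alpha\le2n/(Lk)$;
\item $\mu[u]+\mu^-[u]+\mu^+[u]\le1/k$ for all $u$;
\item the $\mu^\pm$-measure $s^\pm(u)$ of the paths ending at $u$ is at most $1/(Lk)$;
\item a path with $j$ vertices outside $\{v,r\}$ has measure at most $(2L/(\eps\Delta))^j$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $k$ internally disjoint $v$--$r$ paths, and delete those of their edges which meet neither $v$ nor $r$. By Menger's theorem and the definition of $k$, we can do this $\lfloor\eps\Delta/2\rfloor+1$ times. Average all these paths and cancel cycles. The result is an acyclic unit flow $f$ from $v$ to $r$. Its throughput $f(u)$ at each other vertex is at most $1/k$, and it carries at most $2/(\eps\Delta k)$ on each edge between such vertices.

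Let $Q$ be the random $v$--$r$ path which leaves each vertex along an edge chosen in proportion to $f$. It contains consecutive interior vertices $u_1,\dots,u_j$ with probability
\[
f(u_1)\prod_{i<j}\frac{f(u_iu_{i+1})}{f(u_i)}=f(u_j)\prod_{i<j}\frac{f(u_iu_{i+1})}{f(u_{i+1})}.
\]
Call $u$ \emph{light} if $f(u)<1/(Lk)$. If none of the $u_i$ is light, except possibly one of the two ends, this probability is at most $(2L/(\eps\Delta))^j$.

Let $\mu$ be the law of $Q$ restricted to paths with at most $2L$ interior vertices, none of them light. For any other $Q$, choose $j\in[L]$ uniformly. Follow $Q$ from $v$ to its first light vertex or its $j$th interior vertex, whichever comes first. This defines $\mu^-$, and doing the same from $r$ defines $\mu^+$. We have proved (iv).

The two pieces can share only a light vertex, which gives (ii). A vertex that is not light ends a piece only when $j$ equals its position, which gives (iii). Finally, $Q$ has a light vertex with probability at most $n/(Lk)$, and its expected number of interior vertices is at most $n/k$. This gives (i).
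\end{proof}

Fix an integer $L_0$ with $4/(\gamma^2\sqrt{L_0})\le\eta$. For an integer $J\ge1$, define
\[
q^\pm(u)=\mu^\pm[u]+2\sum_{j=1}^J(s^\pm P^j)(u),\qquad q(u)=\mu[u]+q^-(u)+q^+(u).
\]

\begin{lem}\label{lem:tail}
Let $L=L_0$. Then $\|s^\pm P^j-\alpha/n\|_\infty\le(j+1)(1-\gamma)^j/(k\sqrt L)$ for all $j\ge0$. If $4J^2\Delta\le\eta n$, then
\[
\|q\|_\infty\le(1+2\eta)/k\qquad\text{and}\qquad\|q\|_2^2=O(1/k).
\]
\end{lem}

\begin{proof}
Put $z_j=s^\pm P^j-\alpha/n$. Then $\|z_0\|_\infty\le1/(Lk)$ and $\|z_j\|_2\le(1-\gamma)^j/\sqrt{Lk}$. By Cauchy--Schwarz,
\[
\|z_{j+1}\|_\infty\le(1-\eps/2)\|z_j\|_\infty+\|z_j\|_2/(2\sqrt\Delta).
\]
The first assertion follows by induction, since $k\le\Delta$. Summing over $j$ gives
\[
\|q\|_\infty\le\frac1k+\frac4{\gamma^2k\sqrt L}+\frac{4J}n,\qquad
\|q\|_2\le\sqrt{\frac{2L}k}+\frac4{\gamma\sqrt k}+\frac{4J}{\sqrt n}.\qedhere
\]
\end{proof}

\subsection{Disjoint trunks}

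Put $m=h^{30}$, $\rho=h^{-20}$ and $\sigma=\rho/(tm)$.

\begin{lem}\label{lem:trunk}
If $n\ge\Delta h^{100}$, there are disjoint connected sets $T_1,\dots,T_{tm}\subseteq V\setminus\{r\}$, with union $T$ and subsets $S_a\subseteq T_a$, such that the following hold for all $x\in V$ and all $a$.
\begin{enumerate}[label=(T\arabic*),nosep]
\item $d(x,T)\le\Delta/h$ and $d(x,S_a)\le h^4$.
\item $P^j(x,S_a)=(1\pm1/h)\sigma$ for all $j\ge h$.
\item For $u\notin T$, the walks of length $2h$ from $x$ to $S_a$ which visit $u$ after time $0$ have total weight at most $\sigma\bigl(2\sum_{j=1}^hP^j(x,u)+h^{-40}/\Delta\bigr)$.
\item Call a walk of length $2h$ \emph{clean} if it meets $T$ only in its final vertex. If $x\notin T$, the clean walks from $x$ to $S_a$ have total weight at least $(1-3/h)\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:mix}, for $j\ge h$ all entries of $P^j$ are at most $\pi:=2h^{-50}\sigma$.

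\medskip\noindent\textbf{Choosing the targets.}
Independently give each vertex other than $r$ at most one label from $[tm]$, each label having probability $\sigma$. Let $S_a$ be the set labelled $a$, and put $S=\bigcup_aS_a$. For all $x$ and $a$ we ask that
\[
P^h(x,S_a)=(1\pm1/h)\sigma,\qquad d(x,S_a)\le h^4,\qquad d(x,S)\le2\rho\Delta.
\]
Each condition fails with probability $e^{-\Omega(h^4)}$ by Chernoff's bound.

Call a walk \emph{dirty} if it contains a vertex of $S\cup\{r\}$ different from both its ends. We also ask that the dirty walks of length $2h$ from $x$ to $S_a$ have total weight at most $\sigma/h$. To bound the failure probability, expose $S$ before its labels. A dirty walk ending in $S$ makes two moves into $S\cup\{r\}$. If $d(y,S)\le2\rho\Delta$ for all $y$ within distance $2h$ of $x$, such walks have total weight at most $16h^2\rho^2$. Label $a$ receives expected weight at most $16h^2\rho\sigma$, and each endpoint contributes at most $\pi$. So this failure probability is tiny too.

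Each event shares variables with at most $\Gamma$ others. By the symmetric local lemma, some labelling meets all the conditions. It satisfies (T2), by averaging over the first $j-h$ steps.

For $u\notin S$, the weight in (T3) is at most $\sum_{j=1}^{2h}P^j(x,u)P^{2h-j}(u,S_a)$. For $j\le h$, the second factor is at most $2\sigma$. For $j>h$, the product is at most $\pi h^5/\Delta$. So the bound in (T3) holds for all $u\notin S$.

\medskip\noindent\textbf{Connecting the targets.}
A \emph{connector} is a walk of length $2h$ which is not dirty and has distinct ends with the same label. Sample connectors with probabilities $p(W)=h^4P(W)/\sigma\le1/2$. Two connectors conflict if they have different labels and share a vertex. Such a vertex lies outside $S$.

Let $u\notin S$. Splitting a connector at $u$ and applying (T2) to its longer part, we get
\begin{equation}\label{eq:conn}
p\{W:u\in W\}\le\frac{h^4}\sigma\sum_a\sum_{j=0}^{2h}P^j(u,S_a)P^{2h-j}(u,S_a)
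\le6h^5\max_{j\le h}P^j(u,S)\le6h^6\rho\le h^{-13}.
\end{equation}
So the connectors conflicting with a given one have total $p$-weight at most $2h^{-12}$.

Let $X\subseteq S_a$ be nonempty, with $|X|\le|S_a|/2$, and connected in the $(2h)$th power of $G$. Let $E_X$ be the decreasing event that no sampled connector goes from $X$ to $S_a\setminus X$, and give it size $|X|$. Summing (T2) over $x$ shows that $|S_a|=(1\pm1/h)\sigma n$. By \eqref{eq:mix}, the connectors from $X$ to $S_a\setminus X$ have total $p$-weight at least
\[
\frac{h^4}\sigma\Bigl((1-2/h)\sigma|X|-\frac{|X|^2}n-\frac{|X|}{\Delta^2}\Bigr)\ge\frac{h^4|X|}3,
\]
and by (T2) at most $2h^4|X|$. Hence $\Pr(E_X)\le e^{-h^4|X|/3}$ and $c(E_X)\le|X|$. A vertex lies in at most $(e(\Delta+1)^{2h})^s=\Gamma^{o(s)}$ such sets of size $s$.

We add two kinds of increasing events. For each $x$, consider the sum of $d(x,V(W)\setminus S)$ over the sampled connectors. Its mean is at most $\Delta h^{-13}$ and its summands are at most $2h$. So it exceeds $\Delta/(2h)$ with tiny probability.

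Next fix $x\notin S$ and $a$. For $u\notin S\cup\{x\}$, let $z(u)$ be the weight of the walks of length $2h$ from $x$ to $S_a$ through $u$, and put $z=0$ elsewhere. Then $z(u)=\Ot(\sigma/\Delta)$ by the bound in (T3), and $z(V)\le4h\sigma$. By \eqref{eq:conn}, the sum of $z(V(W))$ over the sampled connectors has mean at most $4h^{-12}\sigma$. It exceeds $\sigma/h$ with tiny probability.

Lemma~\ref{lem:sample} gives a conflict-free sample avoiding all these events. Let $T_a$ consist of $S_a$ and its sampled connectors. These sets are disjoint. If the connectors did not join up all of $S_a$, a smallest class $X$ which they do join up would witness $E_X$. So $T_a$ is connected. The two increasing events, together with the bound on dirty walks, give (T1) and (T4).
\end{proof}

\subsection{The three regimes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify the hypotheses of Proposition~\ref{prop}. Choose a constant $K$ so large that, whenever $n>K\Delta$, the integer $J_0=\lceil\log^2(n/\Delta)\rceil$ satisfies
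\begin{equation}\label{eq:J}
4J_0^2\Delta\le\eta n\qquad\text{and}\qquad(J_0+1)(1-\gamma)^{J_0}/k\le\eta^2/n.
\end{equation}
In the first two regimes the frame has only root stations, and $T=\emptyset$. We write $vW$ for the walk $W$ preceded by $v$. The measures in Lemma~\ref{lem:flow}, and the function $q$, depend on $v$.

\medskip\noindent\textbf{The dense regime: $n\le K\Delta$.}
Apply Lemma~\ref{lem:flow} with $L=\lceil2K/(\eps\eta)\rceil$, so that $\alpha\le\eta$. At every root station put $w_v(W,a)=\mu(vW)/(1-\alpha)$, and let $g_v=1-\eps/2$ everywhere. Then (R1) is clear, and (R2) holds since $t/(k(1-\eta))\le1-\eps/2$. The traces used have bounded size, which gives (R3). Lemma~\ref{lem:flow}(iv) gives (R4).

\medskip\noindent\textbf{The intermediate regime: $K\Delta<n<\Delta h^{100}$.}
Take $L=L_0$ and $J=J_0\le h$. If $\alpha<\eta$, use the preceding construction. Otherwise, extend the paths of $\mu^\pm$ by $J$ steps of the random walk $P$, obtaining measures $\nu^\pm$. By Lemma~\ref{lem:tail} and \eqref{eq:J}, each of them ends at any given vertex with measure $(1\pm\eta)\alpha/n$.

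For walks $W^-,W^+$ with the same final vertex, give $W^-$ followed by the reverse of $W^+$ the weight $\nu^-(W^-)\nu^+(W^+)n/\alpha$. The two marginals are within a factor $1\pm\eta$ of $\nu^-$ and $\nu^+$. Add $\mu$, remove the initial vertex $v$, and normalise to total weight $1$. Use these weights in every colour.

In one colour, the traces containing $u$ have weight at most $(1+3\eta)q(u)$. So (R2) holds with $g_v=(1+3\eta)tq$, which is at most $1-\eps/2$ by Lemma~\ref{lem:tail}. The sum in (R3) is $O(t\|q\|_2^2)=O(1)$. Each walk arises in $O(1)$ ways, so Lemma~\ref{lem:flow}(iv) gives $w_v(W,a)=O(n/\Delta)P(W)$. This proves (R4).

\medskip\noindent\textbf{The sparse regime: $n\ge\Delta h^{100}$.}
Take the trunks of Lemma~\ref{lem:trunk}, and assign $m$ of them to each colour. Take $L=L_0$ and $J=h$.

Call $v$ \emph{far} if its distance from $r$ exceeds $10h$. For far vertices $\alpha=1$, and $\mu^-$ and $\mu^+$ are supported in disjoint balls. We may therefore use the same $\mu^+$ for all far vertices, while keeping the conclusions of Lemma~\ref{lem:flow}. Put
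\[
g_v=(1+5\eta)tq+3/h\le1-\eps/2.
\]
Within distance $3h$ of $r$, this function is the same for all far $v$.

For each trunk $a$, define $\nu_a^\pm$ as follows. Take a path $Q$ of $\mu^\pm$ which avoids $T$ after its initial vertex. Append a clean walk $W$ to $S_a$, and give the result weight $\mu^\pm(Q)P(W)/\sigma$. In $\nu_a^+$, keep only simple walks.

By (T1) and Lemma~\ref{lem:flow}(iv), the paths of $\mu$ and $\mu^\pm$ which meet $T$ after time $0$ have measure $O(1/h)$. A non-simple walk from $r$ to $S_a$ makes two costly moves, so discarding these loses $\Ot(\Delta^{-2})/\sigma=o(1)$. Thus (T2)--(T4) show that $\nu_a^\pm$ has mass $\alpha+o(1)$, and that
\begin{equation}\label{eq:nu}
\nu_a^\pm[u]\le(1+1/h)q^\pm(u)+h^{-40}/\Delta\qquad(u\in V').
\end{equation}
These walks have length $O(h)$, while $\|q\|_1=O(h)$ and $\|q\|_2^2=O(1/k)$. It follows that
\begin{equation}\label{eq:energy}
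\sum_{u\in V'}\bigl(\mu[u]+\nu_a^-[u]+\nu_a^+[u]\bigr)g_v(u)=O(1).
\end{equation}

\smallskip\noindent\emph{Choosing the return paths.}
A \emph{candidate} for $a$ is a simple walk from $r$ to $S_a$, of length in $(2h,2h+L]$, which meets $T$ only in its final vertex. Write $B(W)=V(W)\cap V'$. Sample candidates with probabilities $p(W)=P(W)/(\sigma h^2)$. By (T2), the candidates for one trunk have total $p$-weight $O(h^{-2})$. Counting costly moves gives, for distinct $u,u'$,
\begin{equation}\label{eq:ret}
p\{W\text{ for }a:u\in B(W)\}=\Ot(1/\Delta),\qquad p\{W:u,u'\in B(W)\}=\Ot(1/\Delta).
\end{equation}
Two candidates conflict if they belong to the same trunk, or their sets $B$ share two vertices, or they have the same colour and their sets $B$ meet. The candidates conflicting with a given one have total $p$-weight $O(h^{-2})$.

For a sampled candidate $W$ for $a$, put $y_v(W)=\nu_a^+(W)/(mp(W))$. By Lemma~\ref{lem:flow}(iv), this is $O(h^{-28})$. We ask for (F2), (F3) and the following, for all $v\notin N(r)\cup\{r\}$. All sums are over sampled candidates.
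\begin{enumerate}[label=(\arabic*),nosep]
\item In each colour, $\sum y_v(W)=\alpha\pm\eta^2$.
\item For each $u\in V'$, $\sum_{W:\,u\in B(W)}y_v(W)\le(1+1/h)tq^+(u)+1/h$.
\item In each colour, $\sum y_v(W)g_v(B(W))=O(1)$.
\end{enumerate}

By \eqref{eq:nu}, \eqref{eq:energy} and Chernoff's bound, the upper bounds fail with tiny probability. So does (F2), by \eqref{eq:ret}. For (F3), first expose the candidates through the given vertex. Except with probability $e^{-h^4}$, the sampled ones contain $\Ot(1)$ vertices of $V'$ in total. By \eqref{eq:ret}, the expected number of other sampled candidates of the given colour meeting these vertices is $\Ot(1/\Delta)$. So this failure probability is also tiny.

All these failure events are increasing. The failure of the lower bound in (1) is decreasing. It has probability $e^{-\Omega(h^{28})}$, while $c(E)=O(mh^{-4})=O(h^{26})$. All far vertices give the same events in (1)--(3), so there are at most $\Gamma$ candidates and nontrivial events altogether. Lemma~\ref{lem:sample} therefore gives a conflict-free sample with all the required properties.

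Each trunk with a sampled candidate $W$ becomes a station $a$, with $B_a=B(W)$, and we write $y_v(a)=y_v(W)$. The absence of conflicts gives (F1). Together with the root stations, these stations form a frame.

\smallskip\noindent\emph{Choosing the weights.}
At each root station put $w_v(W,a)=\mu(vW)$ for the paths $W$ avoiding $T$. At every other station put
\[
w_v(W,a)=y_v(a)\,\nu_a^-(vW)/\alpha
\]
if $\alpha\ge\eta$, and put weight zero if $\alpha<\eta$. By (1), each colour has total weight $1\pm2\eta$. By (1), (2) and \eqref{eq:nu}, the traces containing $u$ have total weight at most
\[
(1+2\eta)\,t\bigl(\mu[u]+q^-(u)+q^+(u)\bigr)+2/h.
\]
After normalising each colour we obtain (R1) and (R2). Property (R3) follows from (1) and \eqref{eq:energy} for the bodies, and from (3) for the return sets. Each non-root station carries weight $O(h^{-28})$. Finally, Lemma~\ref{lem:flow}(iv) gives $\nu_a^-(vW)=O(P(W)/(\Delta\sigma))=\Ot(P(W))$. This proves (R4) and completes the proof.
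\end{proof}

\section{Dense and pseudorandom graphs: Proofs of Theorems~\ref{thm:dense} and~\ref{thm:spectral}}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
We may assume that $\eps<1$ and $\kappa_{\eps n}(G)\ge\eps n$. Let $|A|\le n/2$. By K\H{o}nig's theorem, a spanning subgraph of connectivity at least $\eps n$ has a matching of size at least $\min(|A|,\eps n)\ge\eps|A|$ between $A$ and its complement. We can find and delete such a matching $\lfloor\eps n\rfloor+1$ times. Hence $G$ is an $(n,\eps^2)$-expander. Theorem~\ref{thm:main} gives at least $\kappa_{\eps^2n}(G)-\eps^2n\ge\kappa_{\eps n}(G)-\eps n$ ISTs.
\end{proof}

For example, obtain $G$ from a fixed connected graph $H$ with at least two vertices by replacing each vertex by $b$ independent twins. Then $\kappa(G)=\kappa(H)b$. Delete edges of maximum degree at most $D$, and fewer than $\kappa(H)(b-2D)$ vertices. Call a class large if it keeps more than $2D$ vertices. Fewer than $\kappa(H)$ classes are not large. So the large classes induce a connected subgraph of $H$, and every class is adjacent to a large one. Two adjacent large classes still induce a connected graph, and hence the whole remaining graph is connected. Thus $\kappa_D(G)\ge\kappa(H)(b-2D)$, and $G$ has $(1-o(1))\kappa(G)$ ISTs as $b\to\infty$.

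\begin{proof}[Proof of Theorem~\ref{thm:spectral} and Corollary~\ref{cor}]
We may assume that $a(G)\ge\eps\Delta$. At least $a(G)|A|(n-|A|)/n$ edges leave any set $A$, so $G$ is a $(\Delta,\eps/4)$-expander. The Laplacian of a graph of maximum degree at most $D$ has norm at most $2D$. Deleting such a graph therefore lowers $a(G)$ by at most $2D$. Fiedler's inequality gives $\kappa_D(G)\ge a(G)-2D-1$, where the last term allows for complete graphs. Theorem~\ref{thm:main} now gives at least $a(G)-3\eps\Delta/4-1\ge a(G)-\eps\Delta$ ISTs.

An $(n,d,\lambda)$-graph with $d\ge1$ has $a(G)\ge d-\lambda$ and $\lambda\ge1$. If $d/\lambda\ge C$, then $d\ge C$ and $a(G)\ge(1-1/C)d$. The corollary follows by applying the theorem with $\eps/2$.
\end{proof}

\section{Concluding Remarks}

The main question left open is whether $\kappa_{\eps n}$ can be replaced by $\kappa$ in Theorem~\ref{thm:dense}. Resilience was used only in Lemma~\ref{lem:flow}, and to obtain expansion in the dense case. Without it, a cut may be crossed by nothing but a matching. Each edge of that matching belongs to at most one tree in each direction, so all vertices behind the cut must agree on its colour and on its continuation to the root.

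In digraphs this is a real obstruction. Huck~\cite{H} showed that the directed version of Conjecture~\ref{conj} is false. The next example shows that it fails by a constant factor, even at linear connectivity.

\begin{prop}
For $k=3m$ there is a strongly $k$-connected digraph on $3k+1$ vertices which has at most $17k/18$ independent spanning arborescences directed towards a suitable root.
\end{prop}

\begin{proof}
Take a root $r$ and, for $s\in\mathbb Z_3$, sets $A_s$ of size $m$ and $X_s=\{x_{s,1},\dots,x_{s,2m}\}$. Put $A=\bigcup_sA_s$. Include all arcs inside $X_s$, all arcs from $X_s$ to $A_s$, the arcs $x_{s,j}x_{s+1,j}$, and all arcs with tail in $A\cup\{r\}$. Every vertex of $X_s$ has $3m$ paths to $A$ sharing only their first vertex. So the digraph is strongly $3m$-connected.

Suppose that there are $3m-g$ independent arborescences, and consider the paths from a vertex of $X_s$ up to their first vertices in $A$. At least $2m-g$ of them enter $X_{s+1}$, so at most $g$ use more than one vertex there. At least $m-g$ enter $X_{s+2}$. Thus, for at least $m-2g$ indices $j$, the path $x_{s,j}x_{s+1,j}x_{s+2,j}$ lies in one arborescence.

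By independence, no arc $x_{s,j}x_{s+1,j}$ lies in two arborescences. If one index $j$ were counted for two values of $s$, some arborescence would therefore contain a directed triangle. Hence $3(m-2g)\le2m$, which gives $g\ge m/6$.
\end{proof}

A proof of the asymptotic conjecture for all dense graphs must therefore use the fact that edges are undirected. It would also be interesting to replace the error $\eps\Delta$ in Theorem~\ref{thm:spectral} by $\eps a(G)$, and to decide whether every $k$-connected graph has $\Omega(k)$ ISTs.

\end{document}
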